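\documentclass[journal,10pt,a4paper,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\cols}{cols}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{mes}{Pauli Corrections}
\newtheorem*{prob}{Problem}
\newtheorem*{resA}{QLAN Entanglement Resource}
\newtheorem*{resB}{Inter-QLAN Entanglement Resource}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Artificial Topologies on Demand:\\ An Order-Optimal Resource with One Qubit per Node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
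A multipartite entangled state lets a quantum network postpone the choice of its topology until the traffic is known. For two Quantum Local Area Networks (QLANs), Chen, Illiano, Cacciapuoti and Caleffi showed that a binary star state provides a short list of such artificial topologies. Yet, when each of $n$ nodes stores one qubit, the best states known so far guarantee only $\Omega(\sqrt n)$ simultaneous EPR pairs between arbitrarily chosen nodes. In this paper, we raise this guarantee to $\Omega(n/\log n)$, which is the optimal order for Pauli measurements and is within a factor $O(\log\log n)$ of the limit for all local protocols. To this aim, we first design a graph state from which one round of Pauli measurements extracts any graph with up to $\kappa n/\log n$ vertices and edges, on any set of nodes, for a constant $\kappa>0$. Then, we interconnect any number of QLANs along a tree. A single state, distributed before the request, serves every request of this order of size whose cut-rank across each link does not exceed the number of EPR pairs spent on that link. The same condition is necessary even when the request is known in advance. The results are asymptotic and assume noiseless operations.
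\end{abstract}

%--------------------------------------------------------------
\section{INTRODUCTION}
\label{sec:1}

Entanglement allows two nodes of a quantum network to communicate as neighbors although no physical channel joins them. When the shared state is multipartite, the choice of these neighbors can be left until run-time. Local measurements then turn the state into an \textit{artificial topology} that fits the current traffic.

Chen, Illiano, Cacciapuoti and Caleffi \cite{CheIllCac} developed this idea for two Quantum Local Area Networks (QLANs) with one qubit per node. They merge two star states into a \textit{binary star} by consuming one Einstein--Podolsky--Rosen (EPR) pair. From it, they obtain the peer-to-peer, role delegation, clients hand-over and extranet topologies. Among the directions they leave open are scaling with the number of QLANs and clients, and connecting disjoint groups of nodes concurrently and on demand.

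Concurrency is hard because \textit{any} node may be an endpoint. A node whose only qubit must survive cannot be measured on behalf of the others. Thus, in a sparse graph state, a request can trap a node by naming all its neighbors as endpoints \cite{ClaMhaPer}. Dense random graph states avoid such traps, but the known arguments for $k$ endpoints then control all $\binom k2$ possible edges among them, and so use about $k^2$ nodes \cite{CauCla,AscFre}.

We overcome both obstacles by superposing two layers on the same qubits. A sparse layer routes entanglement. A dense layer, built from an error-correcting code, gives access to trapped nodes at the cost of a constant number of routed connections per endpoint. For QLANs of $n$ nodes, this yields the following contributions.
\begin{itemize}
\item[-] We design a graph state that provides every topology of size up to $\Theta(n/\log n)$, on any nodes. The measurements are computed in polynomial time and performed in one round (Prop.~\ref{prop:1}).
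\item[-] We deduce that any $\Theta(n/\log n)$ disjoint pairs of nodes can be given EPR pairs simultaneously, against the previous $\Omega(\sqrt n)$. No state does better in order under Pauli measurements (Cor.~\ref{cor:1}, Prop.~\ref{prop:2}).
\item[-] We interconnect any number of QLANs. For a tree of QLANs and requests of size up to $\Theta(n/\log n)$, committing to the state before the request costs no additional inter-QLAN EPR pair (Prop.~\ref{prop:4}).
\end{itemize}
A guided example is given in App.~\ref{app:0}.

\subsection{RELATED WORK}

\begin{table}[t]
\centering
\caption{Number $k$ of arbitrary disjoint pairs, among $n$ nodes, that can be served simultaneously.}
\label{tab:1}
\renewcommand{\arraystretch}{1.25}
\footnotesize
\begin{tabular}{|l|c|c|}
\hline\hline
\textbf{Ref.} & \textbf{Qubits/node} & $k$\\
\hline
\cite{CheIllCac}, binary star & 1 & $1$\\
\cite{BraSha}, Reed--Muller states & 1 & $\Omega(\log n)$\\
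\cite{ClaMhaPer}, random graphs & 1 & $\Omega(n^{1/3}/\log n)$\\
\cite{CauCla,AscFre}, random graphs & 1 & $\Omega(\sqrt n)$\\
\cite{BraSha}, EPRs on an expander & 10 & $n/\mathrm{polylog}\,n$\\
\textbf{This paper} & \textbf{1} & $\Omega(n/\log n)$\\
\hline
Limit, Pauli (Prop.~\ref{prop:2}) & 1 & $O(n/\log n)$\\
Limit, any LOCC \cite{BraSha} & $O(1)$ & $O(n\log\log n/\log n)$\\
\hline\hline
\end{tabular}
\end{table}

Several works continue \cite{CheIllCac}. In \cite{CheCac25}, the number of remote EPR pairs and GHZ states extractable from a given two-colorable graph state is bounded. In \cite{CheCac26}, several networks switch between a graph and its complement, and pairs satisfying a neighborhood condition are served in parallel. Neither guarantees service to an arbitrary set of pairs. The switching fabrics of \cite{IllDer} do serve every input--output matching, through dedicated switching qubits that are never endpoints.

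The worst-case guarantee was formalized by Bravyi, Sharma, Szegedy and de~Wolf \cite{BraSha}. A state is \textit{$k$-pairable} if local operations and classical communication (LOCC) can create EPR pairs between any $k$ disjoint pairs of parties. They reach $n=O(k\,\mathrm{polylog}\,k)$ with ten qubits per party by routing on an expander, and ask whether their one-qubit construction can be brought to the same scaling. With one qubit per party, Claudet, Mhalla and Perdrix \cite{ClaMhaPer} obtained $n=O(k^3\log^3k)$, and Cautr\`es \textit{et al.} \cite{CauCla} obtained $n=O(k^2)$. The latter states are \textit{vertex-minor universal}: they provide every graph on any $2k$ nodes. Ascoli \textit{et al.} \cite{AscFre} improved the constant and showed that almost all graphs have this property, and Chao and Xu \cite{ChaXu} treated other edge densities. Such universality requires $n=\Omega(k^2)$ \cite{ClaMhaPer}, so it cannot certify more than $O(\sqrt n)$ pairs. To our knowledge, $n=O(k^2)$ was the best bound for pairability as well. We obtain $n=O(k\log k)$; see Table~\ref{tab:1}.

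For a target state known in advance, Yamasaki, Soeda and Murao \cite{YamSoe} showed that the entanglement cost over a tree is given by the Schmidt rank across each link. Our Prop.~\ref{prop:4} attains this cost without knowing the target, with one stored qubit per node.

Our ingredients have well-known origins. Routing entanglement on an expander comes from \cite{BraSha}, and controlling an edge by an intermediate qubit appears in \cite{ClaMhaPer,IllDer}. Lemma~\ref{lem:1} is a first-moment calculation in the style of low-density parity-check codes \cite{Gal,SipSpi}. Lemma~\ref{lem:2} adapts disjoint-path routing in expanders \cite{AloCap,DraNen} and the pruning of faulty expanders \cite{Upf}. The new step is the coded access layer and its use in App.~\ref{app:3}.

Sec.~\ref{sec:2} fixes the notation and Sec.~\ref{sec:3} the network model. Sec.~\ref{sec:4} presents the resources and the results, whose proofs are in the appendices. Sec.~\ref{sec:5} discusses limitations and open questions.

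%--------------------------------------------------------------
\section{PRELIMINARIES}
\label{sec:2}

\subsection{GRAPH THEORY BASICS}

Graphs are finite, simple and undirected, and logarithms are binary. Vectors and matrices are over $\F$, except when eigenvalues are mentioned. We write $\wt(x)$ for the Hamming weight and $x_A$ for the restriction of $x$ to a set $A$. A vector indexed by a subset is padded with zeros when needed. The bracket $[\,\cdot\,]$ equals $1$ if its argument holds and $0$ otherwise, and $\propto$ means equality up to a \textit{nonzero} constant.

The \textit{size} of $G=(V,E)$ is $\|G\|=|V|+|E|$, and $G[A]$ is the subgraph induced by $A$. We associate with $G$ the quadratic form $q_G(x)=\sum_{(v,w)\in E}x_vx_w$. If $A_G$ is the adjacency matrix, then
\begin{equation}
\label{eq:polar}
q_G(x+x')=q_G(x)+q_G(x')+x\tr A_Gx'.
\end{equation}

\begin{defin}[\textbf{Cut-Rank}]
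The cut-rank of $X\subseteq V$ is the rank of the submatrix of $A_G$ with rows in $X$ and columns in $V\setminus X$.
\end{defin}

The next notion measures how long the description of a topology is.

\begin{defin}[\textbf{Blueprint}]
A blueprint on a set $T$ of \textit{terminals} is a graph $J$ whose vertices are $T$ and possibly some further \textit{hidden} vertices. Its value is
\begin{equation}
\psi_J(x)=\sum_h(-1)^{q_J(x,h)},\qquad x\in\F^T,
\end{equation}
where $h$ ranges over the assignments of bits to the hidden vertices. For a graph $H$ on $T$, we denote by $\sigma(H)$ the least size of a blueprint with $\psi_J\propto(-1)^{q_H}$.
\end{defin}

Taking $J=H$ gives $\sigma(H)\le\|H\|$. Hidden vertices can impose linear equations, because
\begin{equation}
\label{eq:mult}
\sum_{\lambda\in\F}(-1)^{\lambda t}=2\,[t=0].
\end{equation}
As a result, many dense graphs have small blueprints.

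\subsection{GRAPH STATES}

We omit normalizations. The graph state of $G$ is $\ket G=\sum_x(-1)^{q_G(x)}\ket x$. It is a stabilizer state, and its Schmidt rank across a cut of cut-rank $\rho$ is $2^\rho$ \cite{HeiEis}. The state of a single edge is an EPR pair up to a Hadamard gate.

We compute directly with amplitudes. Applying $\bra0$ to qubit $v$ sets $x_v=0$. Applying $\bra0+\im^p\bra1$, with $p\in\{0,1,2,3\}$, sums over $x_v$ with weight $\im^{px_v}$. These \textit{Pauli eigenbras} are outcomes of a Pauli-$z$ measurement and of a Pauli-$x$ or Pauli-$y$ measurement, respectively. By the following standard property of stabilizer states \cite{Got}, it suffices to analyze one outcome.

\begin{mes}
Let commuting Pauli operators $P_1,\dots,P_l$ be measured on a stabilizer state $\ket\Psi$. The states resulting from two outcomes $o,o'\in\F^l$ of nonzero probability differ by a product of single-qubit Pauli operators, which can be found by Gaussian elimination.
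\end{mes}

Indeed, for a stabilizer $g$ of $\ket\Psi$, let $\chi(g)\in\F^l$ mark the $P_j$ that anticommute with $g$. The vectors $\chi(g)$ form a subspace. A vector $t$ is orthogonal to it exactly when $\prod_jP_j^{t_j}$ is a stabilizer up to sign, in which case $t\tr o=t\tr o'$. Hence $o+o'=\chi(g)$ for some $g$, and the projectors of the two outcomes satisfy $\Pi_{o'}\ket\Psi=g\,\Pi_o\ket\Psi$.

%--------------------------------------------------------------
\section{SYSTEM MODEL}
\label{sec:3}

\subsection{NETWORK TOPOLOGY}

We adopt the architecture of \cite{CheIllCac}. Each QLAN is a physical star, made of a \textit{super-node} and its \textit{clients}. The super-nodes are joined by the links of a \textit{backbone} graph, and link $e$ supplies $r_e$ EPR pairs. The case treated in \cite{CheIllCac} is a single link with $r_e=1$.

The network operates in two phases. During \textit{distribution}, the super-nodes prepare entangled states locally, consume the backbone EPR pairs and teleport one qubit to each client. After that, every node, super-nodes included, stores exactly one qubit. During \textit{service}, a request arrives, and only \textit{free operations} are available: single-qubit Clifford gates, single-qubit Pauli measurements and classical communication.

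\subsection{PROBLEM STATEMENT}

A \textit{request} is a graph $H$ on an arbitrary set $T$ of nodes, the terminals. It is \textit{served} if free operations leave the terminals in the state $\ket H$ with probability one. The graph need not be connected, so one request may describe many concurrent sessions.

\begin{prob}
Given the QLANs and the budgets $r_e$, find one state, independent of the request, that serves every request allowed by the budgets up to the largest possible size.
\end{prob}

\begin{remark}
The two centers of a binary star cover all its edges, so all its cut-ranks are at most two. It therefore never yields more than two simultaneous EPR pairs, whatever the number of clients. Concurrency calls for a different resource.
\end{remark}

%--------------------------------------------------------------
\section{NEIGHBORING ARBITRARY NODES}
\label{sec:4}

\subsection{ENGINEERING MULTIPARTITE ENTANGLEMENT}

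The dense layer is derived from a sparse matrix with two expansion properties.

\begin{lem}[\textbf{Sparse Matrix}]
\label{lem:1}
There is an integer $c_0$ such that, for each integer $c\ge c_0$, the following holds for some $\delta>0$. Let $M=[M^{(1)}|\cdots|M^{(c)}]$, where each block is a sum of five uniformly random $m\times m$ permutation matrices, all independent. With probability $1-o(1)$ as $m\to\infty$:
\begin{itemize}
\item[(a)] any set of at most $\delta m$ columns of $M$ is linearly independent;
\item[(b)] $\wt\big([M^{(1)}|\cdots|M^{(c_0)}]\tr\beta\big)\ge\wt(\beta)$ for all $\beta\in\F^m$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
See App.~\ref{app:1}.
\end{IEEEproof}

For the sparse layer, fix $\Delta=2048$. Let $\Gamma$ be a $\Delta$-regular graph on a set $W$ of $N$ vertices, with second largest eigenvalue at most $\Delta/16$. A uniformly random $\Delta$-regular graph qualifies with probability $1-o(1)$, since with this probability its second eigenvalue is at most $2\sqrt{\Delta-1}+1$ \cite{Fri}.

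\begin{defin}[\textbf{Routing Graph}]
The routing graph $S$ contains the vertices of $W$, called \textit{readers}, one \textit{register} for each $w\in W$, and two \textit{wires} for each edge of $\Gamma$. The \textit{contacts} of $w$ are $w$ itself, its register and the $2\Delta$ wires of the edges at $w$. For each $w$ and each pair of its contacts, $S$ also contains a \textit{switch} adjacent to exactly these two contacts. There are no other edges. The contacts and switches of $w$ form the \textit{cell} of $w$.
\end{defin}

The degrees of $S$ are bounded by a constant. The set $R$ of registers, wires and switches has $\gamma N$ elements, where $\gamma=1+\Delta+\binom{2\Delta+2}{2}$.

\begin{lem}[\textbf{Routing around Forbidden Nodes}]
\label{lem:2}
Let $N$ be large and let $B$ be a set of at most $N/512$ vertices of $S$. There is $U\subseteq W\setminus B$, with $|W\setminus U|\le32|B|$, having the following property. Let $J^*$ be a blueprint on a set $W'\subseteq U$, with maximum degree at most three and $\|J^*\|\le N/(2\log N)$. Then there is a set $Y$, disjoint from $B$ and with $Y\cap W=W'$, such that $S[Y]$ is a copy of $J^*$ with every edge subdivided at least once and with each vertex of $W'$ representing itself. Both $U$ and $Y$ are computable in polynomial time.
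\end{lem}
\begin{IEEEproof}
See App.~\ref{app:2}.
\end{IEEEproof}

We now place both layers on a set $V$ of $n$ qubits. Put
\begin{equation}
c=c_0+2\gamma+3,\quad m=\lfloor n/(c-1)\rfloor,\quad N=2m.
\end{equation}
Partition $V$ into $W$, $R$ and a set $D$ of \textit{guards}, which we regard as isolated vertices of $S$. Then $|D|\ge c_0m$ and, for large $n$, $n\le cm$. Keep the first $n$ columns of $M$ and index them by $V$, so that the first $c_0m$ belong to guards. We write $M_A$ for the columns indexed by $A\subseteq V$.

The kernel of the $m\times2m$ matrix $M_W$ has dimension at least $m$, so it projects onto $\F^m$ on some coordinates $w_1,\dots,w_m\in W$. Hence there is a linear map $L:\F^m\to\F^W$ with
\begin{equation}
\label{eq:L}
M_WL=0,\qquad (Ly)_{w_i}=y_i\quad(1\le i\le m).
\end{equation}

\begin{resA}
The state on the $n$ qubits of $V$ is
\begin{equation}
\label{eq:res}
\ket{\Psi_n}=\sum_{x\in\F^V}(-1)^{q_S(x)+x_W\tr LMx}\ket x.
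\end{equation}
\end{resA}

The exponent is quadratic, so $\ket{\Psi_n}$ is a graph state up to Pauli-$z$ gates. Informally, $Mx$ is a syndrome that determines the bits of the terminals once a few other qubits are set to zero. The map $L$ spreads this syndrome over the readers as a codeword, so that it remains available when some readers are unusable. The guards prevent the qubits used for routing from disturbing it. These roles do not restrict the requests: a node of any kind may be a terminal.

\begin{prop}[\textbf{Topologies on Demand}]
\label{prop:1}
There is a constant $\kappa>0$ such that, with
\begin{equation}
s(n)=\kappa\,n/\log n,
\end{equation}
the following holds with probability $1-o(1)$ over $\Gamma$ and $M$. For every $T\subseteq V$ and every blueprint $J$ on $T$ with $\|J\|\le s(n)$, one can compute in polynomial time a product $\bra\varphi$ of Pauli eigenbras on $V\setminus T$ such that
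\begin{equation}
\label{eq:main}
\langle\varphi\ket{\Psi_n}\propto\sum_{x\in\F^T}\psi_J(x)\ket x.
\end{equation}
In particular, every request $H$ with $\sigma(H)\le s(n)$ is served by one round of Pauli measurements followed by Pauli corrections.
\end{prop}
\begin{IEEEproof}
See App.~\ref{app:3}.
\end{IEEEproof}

Randomness enters only the design of the state. From now on, $n$ is large and $\ket{\Psi_n}$ is a fixed state for which Prop.~\ref{prop:1} holds.

\begin{cor}[\textbf{Concurrent Sessions}]
\label{cor:1}
The state $\ket{\Psi_n}$ is $\lfloor s(n)/3\rfloor$-pairable. For a constant $\varepsilon>0$, it also serves every graph on any $\lfloor\varepsilon\sqrt n\rfloor$ nodes. Moreover, a request $H$ can be served without any action from a known set of $s(n)-\sigma(H)$ or fewer other nodes, whose qubits may have been lost.
\end{cor}
\begin{IEEEproof}
See App.~\ref{app:6}.
\end{IEEEproof}

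Thus the gain in pairability does not sacrifice the order $\sqrt n$ of vertex-minor universality reached in \cite{CauCla,AscFre}. The last statement is robustness in the sense of \cite{ClaMhaPer}. A counting argument, of the kind used in \cite{ClaMhaPer} for universality, shows that the order of $s(n)$ cannot be improved.

\begin{prop}[\textbf{Optimality}]
\label{prop:2}
If a pure state with one qubit at each of $n$ nodes is $k$-pairable by free operations, then $k!\le6^n$. Hence $k=O(n/\log n)$.
\end{prop}
\begin{IEEEproof}
See App.~\ref{app:4}.
\end{IEEEproof}

\subsection{DYNAMIC INTER-QLAN TOPOLOGIES}

Let QLAN $\mu$ have $n_\mu\ge n$ nodes, and write $s=s(n)$. We assume throughout that the total budget $r_\mu=\sum_{e\ni\mu}r_e$ of each QLAN is at most $s/3$.

We associate with QLAN $\mu$ the state $\ket{\Psi_{n_\mu+r_\mu}}$. An arbitrary set of $r_\mu$ of its qubits are declared \textit{gateways}, $r_e$ of them for each incident link $e$, and the other qubits are assigned to the nodes. The gateways at the two ends of a link are matched one to one. Let $\Psi_\mu(x_\mu,y^\mu)$ be the amplitude of this state, where $x_\mu$ lists the bits of the nodes and $y^\mu$ those of the gateways.

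\begin{resB}
The state shared by all the nodes is
\begin{equation}
\label{eq:inter}
\ket\Theta=\sum_x\Big(\sum_y\prod_\mu\Psi_\mu(x_\mu,y^\mu)\Big)\ket x,
\end{equation}
where $y$ assigns one common bit to each matched pair of gateways.
\end{resB}

\begin{prop}[\textbf{Distribution Cost}]
\label{prop:3}
The vector $\ket\Theta$ is a nonzero stabilizer state with one qubit per node. It can be distributed with certainty by consuming $r_e$ EPR pairs on each backbone link $e$ and one EPR pair per client.
\end{prop}
\begin{IEEEproof}
See App.~\ref{app:5}.
\end{IEEEproof}

For two QLANs and $r_e=1$, this equals the communication cost of the binary star. When the backbone is a tree, each link $e$ splits the terminals of a request $H$ into two sets. We denote the cut-rank of this split by $\rho_e(H)$.

\begin{prop}[\textbf{Tree of QLANs}]
\label{prop:4}
Let the backbone be a tree, and let $H$ be a request with $\sigma(H)\le s/3$. The following are equivalent:
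\begin{itemize}
\item[i)] $\rho_e(H)\le r_e$ for every link $e$;
\item[ii)] the fixed state $\ket\Theta$ serves $H$;
\item[iii)] some protocol that knows $H$ from the start produces $\ket H$ with nonzero probability, using arbitrary operations inside each QLAN, classical communication, and $r_e$ EPR pairs on each link $e$.
\end{itemize}
When they hold, one round of measurements suffices, and it is computable in polynomial time from any blueprint of $H$ of size at most $s/3$.
\end{prop}
\begin{IEEEproof}
See App.~\ref{app:5}.
\end{IEEEproof}

From a communication perspective, Prop.~\ref{prop:4} replaces a list of achievable topologies by a rank test. Within the size limit, a proactive network can do everything that a reactive one can do with the same backbone budget. For a bounded number of QLANs of $n$ nodes each, the size limit has the optimal order. This follows from the proof of Prop.~\ref{prop:2}, applied to matchings inside one QLAN, which have $\rho_e=0$.

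\begin{cor}[\textbf{Two QLANs}]
\label{cor:2}
Let two QLANs be joined by a link with budget $r$, where $1\le r\le s/3$. Then $\ket\Theta$ serves each of the following:
\begin{itemize}
\item[i)] the peer-to-peer, role delegation, clients hand-over and extranet topologies of \cite{CheIllCac}, on any $s/21$ or fewer nodes;
\item[ii)] any $s/9$ or fewer disjoint pairs, provided that at most $r$ of them join different QLANs;
\item[iii)] any graph on at most $\varepsilon\sqrt n$ nodes whose cut-rank between the QLANs is at most $r$.
\end{itemize}
\end{cor}
\begin{IEEEproof}
See App.~\ref{app:6}.
\end{IEEEproof}

For pairwise traffic, the backbone may be arbitrary, and the size limit applies to each QLAN separately.

\begin{cor}[\textbf{Arbitrary Backbone}]
\label{cor:3}
Consider disjoint pairs with at most $s/3$ terminals in each QLAN. Suppose that the pairs can be assigned backbone paths so that each link $e$ carries at most $r_e$ of them. Then $\ket\Theta$ provides all the pairs with EPR pairs simultaneously.
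\end{cor}
\begin{IEEEproof}
See App.~\ref{app:6}.
\end{IEEEproof}

\begin{remark}
The binary star yields an extranet on \textit{all} the clients, whereas Cor.~\ref{cor:2} is limited to $\Theta(n/\log n)$ of them. Some loss of this kind is the price of concurrency. Suppose that a graph state yields a complete bipartite graph after only two Pauli measurements. Each measurement amounts to local complementations and one vertex deletion \cite{HeiEis}, so it lowers any cut-rank by at most one. The adjacency matrix of a complete bipartite graph has rank two. All cut-ranks of the resource are then at most four, and it cannot provide five simultaneous EPR pairs.
\end{remark}

%--------------------------------------------------------------
\section{CONCLUSIONS AND FURTHER WORKS}
\label{sec:5}

With one qubit per node and free operations, the largest number of arbitrary concurrent connections that $n$ nodes can guarantee is $\Theta(n/\log n)$. The state attaining this order provides every topology with a blueprint of comparable size. It extends to trees of QLANs at the minimum inter-QLAN entanglement cost.

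These are scaling laws. We have not optimized the constants, and our proof gives a very small $\kappa$ and requires a very large $n$. We claim no advantage at the network sizes foreseeable today. Furthermore, each super-node prepares a state with up to $O(n_\mu^2)$ edges, the service phase consumes all the non-terminal qubits, and the only imperfection we treat is loss at known positions.

Three directions remain open:
\begin{itemize}
\item[-] a deterministic construction with practical constants, and its behavior under noise;
\item[-] the factor $\log\log n$ between Cor.~\ref{cor:1} and the bound of \cite{BraSha} for general LOCC;
\item[-] an exact counterpart of Prop.~\ref{prop:4} for backbones with cycles.
\end{itemize}

%--------------------------------------------------------------
\appendices

\section{A GUIDED EXAMPLE}
\label{app:0}

Take two QLANs with $r=1$, and a request for an extranet between client sets $T_1$ and $T_2$. If $p_\mu$ is the parity of the bits in $T_\mu$, the target amplitude is
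\begin{equation}
\label{eq:extra}
(-1)^{p_1p_2}\propto\sum_{y\in\F}\Big(\sum_{\lambda\in\F}(-1)^{\lambda(p_1+y)}\Big)(-1)^{yp_2}.
\end{equation}
We identify $y$ with the gateway bit. The first factor is the value of a star with hidden center $\lambda$, whose leaves are $T_1$ and the gateway. The second is the value of a star centered at the gateway, with leaves $T_2$. Each QLAN measures its other nodes as Prop.~\ref{prop:1} prescribes for its own star. The gateways were already consumed during distribution, but this does not matter, since operations on different qubits commute. To serve further sessions inside a QLAN at the same time, one adds their graphs to the blueprint of that QLAN.

%--------------------------------------------------------------
\section{PROOF OF LEMMA~\ref{lem:1}}
\label{app:1}

For any $c\ge1$, put $\delta_c=1/(6400\,\mathrm{e}\,c)$. We first show that, with probability $1-O(1/m)$,
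\begin{equation}
\label{eq:small}
\wt(Mu)\ge\wt(u)\quad\text{whenever }\wt(u)\le\delta_cm.
\end{equation}
Fix $u$ of weight $t$, with $1\le t\le\delta_cm$. Reveal one at a time the $5t$ rows to which the permutations send its support. Each is uniform over at least $m-t\ge m/2$ rows, so it repeats an earlier row with conditional probability at most $10t/m$. If there are at most $2t$ repeats, then at least $5t-4t=t$ rows are hit exactly once, and $\wt(Mu)\ge t$. The probability that some $u$ of weight $t$ fails is thus at most
\begin{equation}
\binom{cm}{t}2^{5t}\Big(\frac{10t}{m}\Big)^{2t}\le\Big(\frac{3200\,\mathrm{e}\,c\,t}{m}\Big)^t.
\end{equation}
The base is at most $1/2$, so this is $O(t2^{-t}/m)$. Summing over $t$ proves \eqref{eq:small}, and hence (a) with $\delta=\delta_c$.

For (b), let $c_0=\lceil8/\delta_1\rceil$. The transpose of $M^{(1)}$ has the same distribution as $M^{(1)}$. Thus \eqref{eq:small} with $c=1$ covers all $\beta$ of weight at most $\delta_1m$.

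Now fix $\beta$ of weight $\omega m$, with $\omega>\delta_1$. Its $5c_0$ permuted copies are independent uniform vectors of that weight. They are distributed as vectors of independent Bernoulli$(\omega)$ bits, conditioned on each having weight $\omega m$. This event has probability at least $(m+1)^{-5c_0}$, since $\omega m$ is the most likely weight.

Without the conditioning, the weight in (b) is binomial, with $c_0m$ trials and success probability
\begin{equation}
\frac{1-(1-2\omega)^5}{2}\ge\min\{\omega,1/2\}\ge\delta_1.
\end{equation}
Its mean is at least $8m$, so by the Chernoff bound it is below $m$ with probability at most $\mathrm{e}^{-m}$. A union bound over $\beta$ gives a failure probability of at most $2^m(m+1)^{5c_0}\mathrm{e}^{-m}=o(1)$. \hfill$\blacksquare$

%--------------------------------------------------------------
\section{PROOF OF LEMMA~\ref{lem:2}}
\label{app:2}

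Let $e(A)$ count the edges of $\Gamma$ inside $A\subseteq W$. Splitting the indicator vector of $A$ into its constant part and the orthogonal part, the eigenvalue bound gives
\begin{equation}
\label{eq:mix}
2e(A)\le\Delta|A|\Big(\frac{|A|}{N}+\frac1{16}\Big).
\end{equation}

\textit{Step 1: cores.} Let $\Phi$ be a set of at most $\Delta N/128=16N$ edges. Delete them from $\Gamma$, and then repeatedly remove a vertex of degree below $3\Delta/4$. What remains is the \textit{core} of $\Phi$, the largest subgraph of $\Gamma-\Phi$ with minimum degree at least $3\Delta/4$. Enlarging $\Phi$ can only shrink the core.

Let $P$ consist of the first $p$ removed vertices, with $1\le p\le3N/16$. Each of them has more than $\Delta/4$ edges that lie in $\Phi$ or lead to vertices removed earlier. By \eqref{eq:mix},
\begin{equation}
\Delta p/4<2|\Phi|+e(P)\le2|\Phi|+\Delta p/8,
\end{equation}
so $p<16|\Phi|/\Delta\le N/8$. The process therefore never reaches $\lceil N/8\rceil$ removals, and the total number of removed vertices is at most
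\begin{equation}
\label{eq:core}
16|\Phi|/\Delta\le N/8.
\end{equation}

By \eqref{eq:mix} again, the number of core edges leaving a set $A$ of core vertices is at least
\begin{equation}
\label{eq:exp}
\Delta|A|\Big(\frac{11}{16}-\frac{|A|}{N}\Big).
\end{equation}
Hence a ball in the core grows by a factor of at least $19/16$ per step, until it has more than $N/2$ vertices. Two such balls meet, so the core has diameter at most $2\lceil\log N/\log(19/16)\rceil\le9\log N$.

\textit{Step 2: the set $U$.} Each vertex of $S$ lies in at most two cells. Let $\Phi_0$ contain all the edges at every $w$ whose cell meets $B$, so that $|\Phi_0|\le2\Delta|B|\le8N$. Let $\Gamma_0$ be the core of $\Phi_0$, and $U$ its vertex set. The cells of $U$ avoid $B$, and \eqref{eq:core} gives $|W\setminus U|\le32|B|$.

\textit{Step 3: paths in $\Gamma_0$.} Place the hidden vertices of $J^*$ at distinct vertices of $U\setminus W'$. We claim that the edges of $J^*$ can be routed along paths of $\Gamma_0$ that use each edge of $\Gamma_0$ at most twice in total.

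Put a token at each end of each edge of $J^*$, and process these edges in turn. After $j$ of them, we have a set $\Phi_j\supseteq\Phi_0$ with core $\Gamma_j$, and we maintain the following invariant:
\begin{itemize}
\item[-] all the remaining tokens are at vertices of $\Gamma_j$;
\item[-] no edge has been traversed twice by tokens, and no edge of $\Gamma_j$ has been traversed at all.
\end{itemize}
A vertex of $\Gamma_j$ has at most $\Delta/4$ edges outside $\Gamma_j$, and each has brought it at most one token. It therefore holds at most $3+\Delta/4\le\Delta/2$ tokens.

Join the two tokens of the next edge by a shortest path $Q_{j+1}$ of $\Gamma_j$, possibly of length zero, and retire them. Add the edges of $Q_{j+1}$ to $\Phi_j$ to obtain $\Phi_{j+1}$. Step~1 still applies, because
\begin{equation}
|\Phi_{j+1}|\le8N+\frac{N}{2\log N}\cdot9\log N\le16N.
\end{equation}
Let $P$ be the set of vertices of $\Gamma_j$ that are not in $\Gamma_{j+1}$. By \eqref{eq:core}, $|P|\le N/8$. By \eqref{eq:exp}, every $A\subseteq P$ is left by at least $\Delta|A|/2$ edges of $\Gamma_j$, which is at least the number of tokens in $A$. The max-flow min-cut theorem then provides edge-disjoint paths of $\Gamma_j$ that carry all the tokens in $P$ to vertices of $\Gamma_{j+1}$. Stop each token at the first such vertex. Every edge traversed has an end in $P$, so it is not in $\Gamma_{j+1}$, and the invariant is restored.

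The paths $Q_j$ are edge-disjoint, and so are the trajectories of the tokens. For each edge of $J^*$, concatenate its two trajectories with its path $Q_j$, and shorten the resulting walk to a path. This proves the claim.

\textit{Step 4: paths in $S$.} Represent each vertex of $W'$ by itself, and each hidden vertex by the register at its place. Give each use of an edge of $\Gamma_0$ its own wire. A routed path becomes a sequence made of a representative, one or more wires, and another representative. Consecutive members are contacts of a common vertex of $U$, and we insert the corresponding switch between them.

Let $Y$ consist of all the representatives and of the wires and switches used. It lies in the cells of $U$, so it avoids $B$, and its only readers are those of $W'$. No wire is shared, and each switch used is adjacent to a wire of its own path, so the paths are internally disjoint. Finally, every edge of $S$ has a switch as an end, and both edges of a switch in $Y$ belong to its path. Thus $S[Y]$ has no further edges. All the steps use only vertex removal, shortest paths and maximum flows, so they take polynomial time. \hfill$\blacksquare$

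%--------------------------------------------------------------
\section{PROOF OF PROPOSITION~\ref{prop:1}}
\label{app:3}

Assume that $\Gamma$ satisfies the eigenvalue bound and that $M$ satisfies Lemma~\ref{lem:1}. The rest of the argument is deterministic. Write $s=s(n)$, so that $|T|\le s$. The constants hidden in $O(\cdot)$ do not depend on $\kappa$.

For $A\subseteq V$, let $\rows(A)$ be the set of nonzero rows of $M_A$. For a set $I$ of rows, let $\cols(I)\subseteq V$ be the set of columns with a nonzero entry in $I$. By construction,
\begin{equation}
|\rows(A)|\le5|A|,\qquad|\cols(I)|\le5c|I|.
\end{equation}
No column is zero, by Lemma~\ref{lem:1}(a), so $A\subseteq\cols(\rows(A))$.

\textit{Step 1: the guards.} Define
\begin{equation}
\begin{gathered}
I_0=\rows(T),\qquad B_0=\cols(I_0),\qquad D'=D\setminus B_0,\\
\mathcal K=\{\beta\in\F^m:\ \beta\tr M_{D'}=0\}.
\end{gathered}
\end{equation}
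The columns in $D'$ vanish on the rows $I_0$, so
\begin{equation}
\label{eq:K}
\F^{I_0}\subseteq\mathcal K.
\end{equation}
If $\beta\in\mathcal K$, then $M_D\tr\beta$ is supported in $B_0$. Lemma~\ref{lem:1}(b) thus gives $\wt(\beta)\le|B_0|$.

Let $I$ be the union of the supports of the vectors in $\mathcal K$. A uniformly random vector of the subspace $\mathcal K$ has mean weight $|I|/2$. Hence $|I|\le2|B_0|=O(s)$.

Let $B$ consist of $\cols(I)$ and of all the neighbors of $T$ in $S$. Then $|B|=O(s)$, and $T\subseteq B_0\subseteq B$ because $I_0\subseteq I$. For large $n$, Lemma~\ref{lem:2} applies to $B\setminus D$. It gives $U\subseteq W\setminus B$ with $|W\setminus U|=O(s)$.

\textit{Step 2: the readers.} Define
\begin{equation}
\begin{gathered}
\Omega=(W\setminus U)\cup\{w_i:i\in I_0\},\qquad I_1=\rows(\Omega),\\
W'=(\cols(I_1)\cap W)\setminus\Omega.
\end{gathered}
\end{equation}
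All three sets have size $O(s)$. Moreover, $T\cap W\subseteq\Omega$ and $W'\subseteq U$. For large $n$ we have $|T|,|\Omega|\le\delta m$, so $M_T$ and $M_\Omega$ each have independent columns. In coding terms, $\Omega$ is a set of erased positions, and the checks $I_1$ recover them from $W'$.

\textit{Step 3: the blueprint to be routed.} We define a blueprint $J'$ on $W'$, with terminal variables $u\in\F^{W'}$. Its hidden variables are
\begin{equation}
a\in\F^{I_0},\quad b\in\F^{I_1},\quad z\in\F^T,\quad\lambda\in\F^{\Omega\cup W'},
\end{equation}
together with the hidden variables $h$ of $J$. The vector $z$ will act as a copy of the bits of $T$. Let $\hat a\in\F^W$ have entry $a_i$ at $w_i$, for $i\in I_0$, and zeros elsewhere. The vector
\begin{equation}
\ell(a,b,z)=\hat a+M_W\tr b+z_{T\cap W}\in\F^W
\end{equation}
is supported in $\Omega\cup W'$. We set
\begin{equation}
\label{eq:Jp}
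\begin{split}
q_{J'}={}&\lambda\tr\big(u+\ell(a,b,z)\big)+a\tr M_Tz\\
&+q_{S[T]}(z)+q_J(z,h).
\end{split}
\end{equation}
Each monomial is a product of two distinct variables, so \eqref{eq:Jp} defines a simple graph once equal monomials are cancelled. The rows and columns of $M$ have bounded weight and $S$ has bounded degree, so $\|J'\|=O(s)$. Summing over $\lambda$ and $h$ gives
\begin{equation}
\label{eq:g}
\begin{split}
\psi_{J'}(u)\propto\sum_{a,b,z}&[u=\ell(a,b,z)]\\
&\times(-1)^{a\tr M_Tz+q_{S[T]}(z)}\,\psi_J(z).
\end{split}
\end{equation}

Next, replace each vertex $v$ of degree $d>3$ by a path $v_1,\lambda_1,v_2,\dots,\lambda_{d-1},v_d$, where $v_1=v$ and the new vertices are hidden. Attach the $j$-th original edge of $v$ to $v_j$. By \eqref{eq:mult}, the sums over the new variables $\lambda_j$ force all the $v_j$ to carry the same bit. The resulting blueprint $J^*$ has maximum degree at most three, size at most $9\|J'\|$, and value $\psi_{J^*}\propto\psi_{J'}$.

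Since $N=\Theta(n)$, a small enough constant $\kappa$ ensures $\|J^*\|\le N/(2\log N)$. Let $Y$ be the set provided for $J^*$ by Lemma~\ref{lem:2}. The sets $T$, $D'$ and $Y$ are pairwise disjoint.

\textit{Step 4: measuring outside $Y$.} Apply $\bra0$ to every qubit outside $T\cup D'\cup Y$, and write $u=x_{W'}$ and
\begin{equation}
\label{eq:beta}
\beta=L\tr x_W=L\tr(u+x_{T\cap W}).
\end{equation}
The guards are isolated in $S$. There is no edge of $S$ between $T$ and $Y$, because $Y$ avoids $B$. The exponent in \eqref{eq:res} is therefore
\begin{equation}
\begin{split}
&q_{S[T]}(x_T)+q_{S[Y]}(x_Y)\\
&\quad+\beta\tr(M_Tx_T+M_{D'}x_{D'}+M_Yx_Y).
\end{split}
\end{equation}
Apply $\bra0+\bra1$ to every qubit of $D'$. This produces the factor $[\beta\in\mathcal K]$. If $\beta\in\mathcal K$, then $\beta$ is supported in $I$, and $\beta\tr M_Y=0$ because $Y$ avoids $\cols(I)$. The amplitude on $T\cup Y$ is thus proportional to
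\begin{equation}
\label{eq:after}
[\beta\in\mathcal K]\,(-1)^{q_{S[T]}(x_T)+\beta\tr M_Tx_T}\,(-1)^{q_{S[Y]}(x_Y)}.
\end{equation}
Only the last factor depends on the bits of $Y\setminus W'$.

\textit{Step 5: measuring $Y$.} For $t,t'\in\{0,1\}$, direct evaluation gives
\begin{equation}
\label{eq:Y}
\sum_{v\in\{0,1\}}\im^{v}(-1)^{v(t+t')}=(1+\im)(-\im)^{t}(-\im)^{t'}(-1)^{tt'}.
\end{equation}
Consider a subdivided edge of $J^*$, with end bits $t,t'$ and $l$ inner vertices. Apply $\bra0+\im\bra1$ to the first inner vertex and $\bra0-\bra1$ to the others. Using \eqref{eq:Y} $l$ times, the path contributes
\begin{equation}
(1+\im)^l(-\im)^{lt}(-\im)^{t'}(-1)^{tt'}.
\end{equation}
After this is done for all the edges, the last factor in \eqref{eq:after} has become $(-1)^{q_{J^*}}$, up to a nonzero constant and a known factor $(-\im)^{p_vx_v}$ at each vertex $v$ of $J^*$. Apply $\bra0+\im^{p_v}\bra1$ to each such $v$, including those in $W'$. This completes the definition of $\bra\varphi$. The amplitude left on $T$ is proportional to
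\begin{equation}
\label{eq:alpha}
\alpha(x_T)=\sum_u[\beta\in\mathcal K](-1)^{q_{S[T]}(x_T)+\beta\tr M_Tx_T}\psi_{J'}(u).
\end{equation}

\textit{Step 6: evaluation.} Insert \eqref{eq:g} into \eqref{eq:alpha}. By \eqref{eq:L}, we have $L\tr\hat a=a$ and $L\tr M_W\tr=0$. Hence, when $u=\ell(a,b,z)$, equation \eqref{eq:beta} reads
\begin{equation}
\beta=a+\eta,\qquad\eta=L\tr(z+x_T)_{T\cap W}.
\end{equation}
By \eqref{eq:K}, $[\beta\in\mathcal K]=[\eta\in\mathcal K]$. The summand now depends on $(u,b)$ only through the condition $u=\ell(a,b,z)$.

This condition requires $\ell(a,b,z)$ to vanish on $\Omega$, and it then determines $u$. The columns of $M_\Omega$ are independent and supported in $I_1$, so $b\mapsto M_\Omega\tr b$ maps $\F^{I_1}$ onto $\F^\Omega$. Thus, for every $(a,z)$, exactly $2^{|I_1|-|\Omega|}$ pairs $(u,b)$ satisfy the condition. It follows that
\begin{equation}
\begin{split}
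\alpha(x_T)\propto\sum_z\;&[\eta\in\mathcal K]\,\psi_J(z)\\
&\times(-1)^{q_{S[T]}(x_T)+q_{S[T]}(z)+\eta\tr M_Tx_T}\\
&\times\sum_{a\in\F^{I_0}}(-1)^{a\tr M_T(x_T+z)}.
\end{split}
\end{equation}
The columns of $M_T$ are independent and supported in $I_0$. The inner sum is therefore $2^{|I_0|}[z=x_T]$. For $z=x_T$, we have $\eta=0$ and the two copies of $q_{S[T]}$ cancel. Hence $\alpha\propto\psi_J$, which is \eqref{eq:main}.

All the sets are obtained by Gaussian elimination and Lemma~\ref{lem:2}, so $\bra\varphi$ is computed in polynomial time. If $\psi_J\propto(-1)^{q_H}$, the outcome $\bra\varphi$ has nonzero probability and leaves $\ket H$. Any other outcome of the same measurements is brought to $\ket H$ by Pauli corrections. \hfill$\blacksquare$

%--------------------------------------------------------------
\section{PROOF OF PROPOSITION~\ref{prop:2}}
\label{app:4}

Fix $2k$ terminals. For each perfect matching on them, choose a branch of nonzero probability of a protocol that serves it. No terminal is measured in this branch, since a measured qubit remains unentangled. The terminals end in a pure state, so measuring any leftover non-terminal qubit does not affect them. We may thus assume that every non-terminal qubit is measured.

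The operations on such a qubit, up to its first measurement, amount to one of the six Pauli eigenbras. These $n-2k$ eigenbras determine the final state of the terminals up to single-qubit unitaries, and hence determine the matching. There are $(2k-1)!!\ge k!$ matchings, so $k!\le6^{n-2k}$. \hfill$\blacksquare$

%--------------------------------------------------------------
\section{PROOFS OF PROPOSITIONS~\ref{prop:3} AND~\ref{prop:4}}
\label{app:5}

Let $T_\mu$ be the set of terminals in QLAN $\mu$. Suppose that each QLAN is given a blueprint $J_\mu$ on $T_\mu$ together with all its gateways, of size at most $s\le s(n_\mu+r_\mu)$. The eigenbras supplied by Prop.~\ref{prop:1} do not act on the gateways. By \eqref{eq:inter} and linearity, applying all of them to $\ket\Theta$ leaves an amplitude proportional to
\begin{equation}
\label{eq:comp}
\sum_y\prod_\mu\psi_{J_\mu}(x_{T_\mu},y^\mu).
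\end{equation}

\subsection{PROPOSITION~\ref{prop:3}}

Take $T_\mu=\emptyset$ and $J_\mu$ edgeless. Then \eqref{eq:comp} is positive, so $\ket\Theta\ne0$.

Each super-node prepares its state $\ket{\Psi_{n_\mu+r_\mu}}$. For each matched pair of gateways, one of the two is teleported across the link, and the pair is measured in the Bell basis. If every outcome is $\ket{00}+\ket{11}$, the remaining qubits are in the state $\ket\Theta$. This event has nonzero probability, and Bell measurements consist of commuting Pauli measurements. Hence $\ket\Theta$ is a stabilizer state, and Pauli corrections produce it from any other outcome. Finally, one qubit is teleported to each client. \hfill$\blacksquare$

\subsection{PROPOSITION~\ref{prop:4}}

Statement ii) implies iii) by Prop.~\ref{prop:3}. In iii), the initial Schmidt rank across link $e$ is $2^{r_e}$, and no branch of the protocol can increase it. Since $\ket H$ has Schmidt rank $2^{\rho_e(H)}$ across this link, iii) implies i).

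To prove that i) implies ii), we write $\ket H$ as a tree tensor network. Such decompositions are known \cite{YamSoe,VanDur}. What we need in addition is that every tensor has a small blueprint.

Let $J$ be a blueprint of $H$ with $\|J\|\le s/3$, and write $q=q_H$. Root the backbone. Let $X_\mu$ be the set of terminals in the subtree of $\mu$, and let $\bar X_\mu=T\setminus X_\mu$. For $\xi,\xi'\in\F^{X_\mu}$, write $\xi\equiv_\mu\xi'$ if
\begin{equation}
(\xi+\xi')\tr A_Hz=0\quad\text{for all }z\in\F^{\bar X_\mu}.
\end{equation}
Choose $P_\mu\subseteq X_\mu$ indexing a row basis of the $X_\mu\times\bar X_\mu$ submatrix of $A_H$. Each class of $\equiv_\mu$ contains exactly one vector supported in $P_\mu$.

At the root, $P_\mu$ is empty. Elsewhere, $|P_\mu|=\rho_e(H)\le r_e$, where $e$ is the link to the parent. We let $|P_\mu|$ gateway pairs of this link carry a vector $y_\mu\in\F^{P_\mu}$. With $\nu$ ranging over the children of $\mu$, put
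\begin{equation}
\xi_\mu=x_{T_\mu}+\sum_\nu y_\nu,
\end{equation}
where the summands have disjoint supports. Define
\begin{equation}
\label{eq:f}
\begin{split}
f_\mu&=\sum_{z\in\F^{\bar X_\mu}}\psi_J(\xi_\mu+z)\,\psi_J(y_\mu+z)\\
&\propto(-1)^{q(\xi_\mu)+q(y_\mu)}\,[\xi_\mu\equiv_\mu y_\mu].
\end{split}
\end{equation}
The second line follows from \eqref{eq:polar} and \eqref{eq:mult}.

The first line is the value of a blueprint built from two copies of $J$. In the first copy, delete the vertices of $X_\mu$ outside $T_\mu\cup\bigcup_\nu P_\nu$. In the second, delete those outside $P_\mu$. Identify the two copies of $\bar X_\mu$, declare them hidden, and cancel doubled edges. Adding the unused gateways as isolated terminals gives a blueprint $J_\mu$ with value $f_\mu$ and size at most $2\|J\|+r_\mu\le s$.

It remains to evaluate \eqref{eq:comp}, where the unused gateways contribute a constant factor. Fix $x\in\F^T$. If $y_\nu\equiv_\nu x_{X_\nu}$ for all the children $\nu$ of $\mu$, then $\xi_\mu\equiv_\mu x_{X_\mu}$, because $\bar X_\mu\subseteq\bar X_\nu$. By induction from the leaves, exactly one choice of the vectors $y_\mu$ satisfies all the brackets in \eqref{eq:f}, namely the one with $y_\mu\equiv_\mu x_{X_\mu}$ for all $\mu$.

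For this choice, $\xi_\mu$ arises from $x_{X_\mu}$ by replacing each $x_{X_\nu}$ with $y_\nu$, one child at a time. At each replacement the rest of the vector is supported in $\bar X_\nu$, so the cross term in \eqref{eq:polar} is unchanged. Therefore
\begin{equation}
q(x_{X_\mu})+q(\xi_\mu)=\sum_\nu\big(q(x_{X_\nu})+q(y_\nu)\big).
\end{equation}
Sum this identity over all $\mu$. The terms $q(x_{X_\mu})$ cancel, except at the root, where $X_\mu=T$ and $y_\mu=0$. We obtain
\begin{equation}
q(x)=\sum_\mu\big(q(\xi_\mu)+q(y_\mu)\big).
\end{equation}
Thus \eqref{eq:comp} is proportional to $(-1)^{q(x)}$. Since $\ket\Theta$ is a stabilizer state, Pauli corrections yield $\ket H$ for every outcome. The sets $P_\mu$ are found by Gaussian elimination, so the whole procedure takes polynomial time. \hfill$\blacksquare$

%--------------------------------------------------------------
\section{PROOFS OF THE COROLLARIES}
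\label{app:6}

\subsection{COROLLARY~\ref{cor:1}}

A matching with $k$ edges has size $3k$, which gives the first claim.

For the second, we show that $\sigma(H)=O(k^2/\log k)$ for every graph $H$ on $k\ge4$ vertices, by Lupanov's method of tabulating partial sums \cite{Lup}. Order the vertices and split them into $\lceil k/t\rceil$ groups of at most $t=\lfloor(\log k)/2\rfloor$ vertices. For each nonempty subset of each group, introduce a hidden variable and force it, through \eqref{eq:mult}, to equal the parity of that subset. This takes $O(k^{3/2})$ vertices and edges.

For each terminal $v$ and each group, join $v$ to the variable of the set of its earlier neighbors in that group, if there are any. These $O(k^2/\log k)$ edges contribute exactly $q_H$. Hence, for a small constant $\varepsilon$ and large $n$, every graph on at most $\varepsilon\sqrt n$ vertices has $\sigma(H)\le s(n)/3$.

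For the last claim, add the unavailable nodes to the blueprint as isolated terminals. They are not measured, and they end in a product state with the true terminals. Their Pauli corrections can therefore be omitted. \hfill$\blacksquare$

\subsection{COROLLARY~\ref{cor:2}}

The topologies in i) are of four kinds: stars, complete graphs, complete bipartite graphs with one part in each QLAN, and binary stars in which each center is adjacent to the other center and to clients of its own QLAN. Each has cut-rank at most one between the QLANs.

On $k$ terminals, stars and binary stars have size below $2k$. By \eqref{eq:extra}, a complete bipartite graph has a blueprint of size $2k+3$, which is the binary star of \cite{CheIllCac} with hidden centers. For the complete graph, let $p_1=x_1$ and impose $p_j=p_{j-1}+x_j$ for $j\ge2$ through \eqref{eq:mult}. Then $q_H=\sum_{j\ge2}x_jp_{j-1}$, and the blueprint has size at most $7k$. In all cases $\sigma(H)\le7k\le s/3$, and Prop.~\ref{prop:4} applies.

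In ii), the matching has size at most $s/3$, and its cut-rank is the number of pairs joining different QLANs. In iii), the bound $\sigma(H)\le s/3$ was shown above. Both follow from Prop.~\ref{prop:4}. \hfill$\blacksquare$

\subsection{COROLLARY~\ref{cor:3}}

Give each pair its own matched gateways on every link of its backbone path. In each QLAN that it visits, the pair then owns two vertices, each a terminal or a gateway. Let $J_\mu$ join these two vertices by an edge, for every such pair, and leave the unused gateways isolated. Then $\|J_\mu\|\le\frac32(|T_\mu|+r_\mu)\le s$.

The amplitude \eqref{eq:comp} factorizes over the pairs. The factor of one pair is a sum over the inner bits of a path, so, as a matrix in the two terminal bits, it is proportional to a power of the Hadamard matrix. It is therefore an EPR pair up to a Hadamard gate at one terminal. Pauli corrections handle the other outcomes. \hfill$\blacksquare$

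%--------------------------------------------------------------
\end{document}
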